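\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sect}[1]{\bigskip\par\noindent\underline{\bf #1}\par\nopagebreak\medskip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf THE LARGEST POSSIBLE SQUEEZING OF RELIC GRAVITONS}
\vskip 0.5cm

\sect{Contents}
\begin{enumerate}
\item Introduction. Relic Gravitons and the History of Expansion.
\item How Many Gravitons Can an Expanding Universe Create?
\item Squeezed States and Conserved Quadratic Forms.
\item The de Sitter--Radiation Model as an Exact Maximum.
\item Squeezing at a Power-Law Stage.
\item From a Power Law to an Arbitrary Expansion.
\item The Maximum for a General Equation of State.
\item Short Waves and Parametric Resonance.
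\item Upper Limits on the Spectrum of Relic Gravitons.
\end{enumerate}
\noindent References

\sect{1. Introduction -- Relic Gravitons and the History of Expansion}

The expansion of the universe amplifies zero-point gravitational waves [1] and leaves them in squeezed vacuum states [2]. The squeeze parameter $r$ of a mode, and the number of gravitons $N=\sinh^2 r$ in it, depend on the whole history of the scale factor. Most of this history, from the observable part of inflation to nucleosynthesis, is unknown, so predictions have to be made for particular models. We will show that the simplest model gives an exact upper limit for a very large class of others.

This model is worked out in Grishchuk's lectures [3]. A de Sitter stage is joined directly to a radiation-dominated stage. The phase-averaged squared amplitude of a wave is multiplied by $\cosh 2r=1+1/(2x^4)$, where $x$ is the wave number in units of $aH$ at the junction. The number of created gravitons is therefore
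\[
N_0=\frac1{4x^4}. \tag{1}
\]
For other histories Ref.~[3] gives an estimate: the amplification is the factor by which the universe expands while the wave is under the potential barrier.

The work closest to ours is that of Boyle and Buonanno [4]. They extended this estimate to a variable equation of state $w=p/\varepsilon$ and used it to bound the spectrum in terms of an upper limit on $w$. Their formula refers to modes which are frozen outside the Hubble radius and then re-enter it. It contains factors known only to be of order one, and the absence of a blue primordial tilt is argued from slow roll. Spectra have also been obtained for sequences of stages with constant $w$ [5], and for smooth transitions and oscillating inflaton fields [6]. Oscillations of the expansion rate are known to amplify the waves resonantly even inside the Hubble radius [7]. These calculations do not tell us whether some specially arranged history can do better than Eq.~(1).

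Rigorous results are fewer. Visser and Boonserm [8] proved inequalities such as $r\le (2n)^{-1}\int|a''/a|\,d\eta$ for the wave number $n$. In the above model this gives $r\le 1/x$, whereas $r\approx2\ln(1/x)$ for long waves. Their sharper inequalities contain a trial function which must be adapted to each history. Recently Ageeva and Stepanov [9] obtained sharp lower bounds on an integral of $\ln(1+N)$ over the spectrum in asymptotically static bouncing models.

Here we maximize $N$, mode by mode, over all functions $w(a)$ lying between two given limits. There may be any number of inflationary episodes and Hubble crossings, and $w$ may oscillate in resonance with the wave. To our knowledge this problem has not been solved before.

\sect{2. How Many Gravitons Can an Expanding Universe Create?}

We consider weak gravitational waves without sources in a spatially flat expanding universe governed by general relativity, and put $c=\hbar=1$. The amplitude $h=\mu/a$ of a standing wave satisfies, in conformal time $\eta$,
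\[
\mu''+(n^2-a''/a)\mu=0. \tag{2}
\]
Let us introduce the canonical pair $X_1=\sqrt n\,\mu$, $X_2=(\mu'-\mu a'/a)/\sqrt n$ and the quantities $z=n/(aH)$, $\gamma=(1+3w)/2$. We use $\alpha=\ln a+{\rm const}$ as time and denote $d/d\alpha$ by a dot. Eq.~(2) and the Friedmann equations give
\[
\dot X=(\sigma+zJ)X,\qquad \dot z=\gamma z,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{3}
\]

Fix two numbers with $-1\le w_1<-1/3<w_2\le1$, and put $q_j=2/|1+3w_j|$, so that $q_j\ge1/2$. We call a history {\em admissible} if $w_1\le w\le w_2$ at all times, $w=w_1$ at sufficiently early times, and $w=w_2$ at sufficiently late times. Otherwise $w$ is an arbitrary measurable function, and equations containing it hold almost everywhere. The initial and final vacua are the usual adiabatic vacua of the two outer stages. Any finite piece of history with $w_1\le w\le w_2$ can be completed to an admissible one.

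Continue the laws $z\propto e^{-\alpha/q_1}$ and $z\propto e^{\alpha/q_2}$ of the outer stages until they meet. We put $\alpha=0$ there and call their common value $x$. Since $-1/q_1\le\gamma\le1/q_2$,
\[
z(\alpha)\ge\max\left(xe^{-\alpha/q_1},\,xe^{\alpha/q_2}\right). \tag{4}
\]
The parameter $x$ is proportional to $n$. It is fixed by the initial and final values of $a$ and $H$ and does not depend on what happened in between. The history with equality in Eq.~(4) will be called the {\em two-stage model}. We denote its graviton number by $N_0(x)=\sinh^2r_0$, and the supremum of $N$ over admissible histories by $N_{\max}(x)$. We will prove four statements.

\medskip\noindent
{\bf I.} {\em For $w_1=-1$, $w_2=1/3$ every admissible history satisfies}
\[
N\le\max\left(1,\ \frac1{4x^4}\right). \tag{5}
\]
{\em Thus Eq.~(1) is the exact maximum for all $x\le1/\sqrt2$, that is, wherever it predicts at least one graviton per mode.}

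\medskip\noindent
{\bf II.} {\em For any $w_1,w_2$ and any $x>0$ every admissible history satisfies}
\[
r\le\rho_1(q_1x)+\rho_2(q_2x),\qquad
N\le\frac{N_0(x)}{\cos^2\Psi(x)}, \tag{6}
\]
{\em where $\Psi(x)=\psi_1(q_1x)+\psi_2(q_2x)$ tends to zero as $x\to0$.} The explicit functions $\rho_j$ and $\psi_j$ are the squeeze parameter and angle of a power-law stage with $q=q_j$. They are defined by Eqs.~(10) and (20).

\medskip\noindent
{\bf III.} {\em For any $w_1,w_2$ there is $x_0>0$, depending only on $w_1,w_2$, such that $N_{\max}(x)=N_0(x)$ for all $x\le x_0$. For these $x$ the two-stage model is the only history attaining the maximum.}

\medskip\noindent
{\bf IV.} {\em The restriction on $x$ cannot be removed. As $x\to\infty$ one has $N_0=O(x^{-4})$, while}
\[
\frac{1+o(1)}{4e^2x^2}\le N_{\max}(x)\le\frac1{x^2-1}. \tag{7}
\]

The choice $w_1=-1$, $w_2=1$ in II--IV covers all matter obeying the dominant energy condition. We start with statement I, whose proof is elementary, and then develop a comparison method for the general case.

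\sect{3. Squeezed States and Conserved Quadratic Forms}

A squeezed vacuum is the ground state of a positive quadratic form $Q[X]=X^TQX$ with $\det Q=1$. Its symmetrized second moments form the matrix $\frac12Q^{-1}$. The state evolves in such a way that $Q[X]$ is constant on every real solution of Eq.~(3). We call such forms conserved.

For two positive forms with unit determinant let us define $d(Q,P)\ge0$ by either of the equivalent relations
\[
\cosh2d=\tfrac12\tr(Q^{-1}P),\qquad e^{2d}=\max_X\frac{P[X]}{Q[X]}. \tag{8}
\]
The eigenvalues of $Q^{-1}P$ are $e^{\pm2d}$, so $d$ is symmetric. The second relation gives the triangle inequality.

Let $Q_{in}$ and $Q_{out}$ be the conserved forms of the initial and final vacua. The final number operator is $\frac12(Q_{out}[X]-1)$. Hence
\[
N=\sinh^2r,\qquad r=d(Q_{in},Q_{out}), \tag{9}
\]
and $d$ may be evaluated at any moment. If the initial state contains $N_b$ quanta with random phases, the final number obeys $2N+1=(2N_b+1)\cosh2r$, so our limits on $r$ apply to this case too.

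The replacement $\alpha\to-\alpha$, $X_1\leftrightarrow X_2$ preserves Eq.~(3) and changes the sign of $\gamma$. This is the known duality $a\to1/a$ [10] combined with time reversal. It turns every statement about $Q_{out}$ into one about $Q_{in}$. A tilde over a form will denote the interchange of $X_1$ and $X_2$.

At a stage with constant $\gamma=1/q>0$ put $y=qz$. Then $dX/dy=(q\sigma/y+J)X$, which has the solution $\sqrt y\,(H^{(1)}_{q-1/2},-H^{(1)}_{q+1/2})$ in terms of Hankel functions. The determinant of two solutions is constant, so the form
\[
Q^{(q)}(y)[X]=\frac{\pi y}2\left|H^{(1)}_{q+1/2}(y)X_1+H^{(1)}_{q-1/2}(y)X_2\right|^2 \tag{10}
\]
is conserved. It tends to $X_1^2+X_2^2$ as $y\to\infty$ and therefore describes the adiabatic vacuum. Thus $Q_{out}=Q^{(q_2)}(q_2z)$ at late times and $Q_{in}=\tilde Q^{(q_1)}(q_1z)$ at early times.

\sect{4. The de Sitter--Radiation Model as an Exact Maximum}

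In this section $q_1=q_2=1$, so $|\gamma|\le1$. The radiation vacuum (10) is $Q_R(z)[X]=X_1^2+(X_1/z+X_2)^2$, and the de Sitter vacuum is $\tilde Q_R(z)$.

Every conserved form can be written as $Q^{-1}=\re(ZZ^\dagger)$, where $Z$ is a complex solution of Eq.~(3) with $\im(Z_1Z_2^*)=1$. Let us put
\[
2u=(1/z-i)Z_1+Z_2,\qquad 2v=(1/z+i)Z_1+Z_2 . \tag{11}
\]
Then $Z_1=i(u-v)$, $|u|^2-|v|^2=1$ and $|v|=\sinh d(Q,Q_R(z))$. Eq.~(3) gives $\dot v=izv+(1-\gamma)Z_1/(2z)$, and hence
\[
\frac{d|v|^2}{d\alpha}=\frac{1-\gamma}z\re(v^*Z_1),\qquad |\re(v^*Z_1)|\le|u||v|. \tag{12}
\]
The solution representing $Q_{in}$ is, at early times,
\[
Z_1=(1/z-i)e^{iz},\qquad Z_2=-e^{iz}. \tag{13}
\]
For it $|v|=1/(2z^2)$, which reproduces Eq.~(1).

We first prove Eq.~(5) for $x\ge1/\sqrt2$. By Eq.~(12), the distance $d(Q_{out},Q_R(z))$ changes at a rate not exceeding $(1-\gamma)/(2z)$. This is the inequality of Ref.~[8]. By duality, $d(Q_{in},\tilde Q_R(z))$ changes at a rate not exceeding $(1+\gamma)/(2z)$. The first distance vanishes at late times and the second at early times. The triangle inequality at $\alpha=0$ gives
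\[
r\le\int_{-\infty}^0\frac{1+\gamma}{2z}\,d\alpha+\arsinh\frac1{2z(0)^2}+\int_0^\infty\frac{1-\gamma}{2z}\,d\alpha. \tag{14}
\]
Write $z(0)=x/t^2$ with $0<t\le1$. For $\alpha\le0$ the function $P=ze^\alpha/x$ grows from $1$ to $t^{-2}$, and $dP/P=(1+\gamma)d\alpha$. Since $ze^{-\alpha}$ does not increase, $z^2=xP\,ze^{-\alpha}\ge x^2P/t^2$. The first integral is therefore at most $(t/2x)\int_1^{t^{-2}}P^{-3/2}dP=t(1-t)/x$. The last one obeys the same bound by duality, so
\[
r\le\frac{2t(1-t)}x+\arsinh\frac{t^4}{2x^2}. \tag{15}
\]

For $x\ge1/\sqrt2$ the right-hand side is at most $2\sqrt2\,t(1-t)+\arsinh t^4$. This function increases on $[0,1]$. For $t\le1/2$ this is obvious, and for $t>1/2$ it amounts to
\[
(2t-1)^2(1+t^8)\le2t^6 .
\]
If $t^2\le2/3$, the inequality follows from $2t-1\le\frac{32}{27}t^3$ and $(\frac{32}{27})^2(1+\frac{16}{81})<2$. If $t^2\ge2/3$, it follows from $2t-1\le t^2$ and $2t^2-1-t^8=(1-t^2)(t^2+t^4+t^6-1)\ge0$. Hence $r\le\arsinh1$, and $N\le1$ for $x\ge1/\sqrt2$.

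Now let $x<1/\sqrt2$, and let $Z$ be the solution which starts as in Eq.~(13). Define $\xi(\alpha)$ by $\xi^2=xze^{-\alpha}$. It decreases monotonically from infinity to $x$. If the history after the moment $\alpha$ were replaced by a radiation stage, we would get an admissible history with parameter $\xi(\alpha)$ and with $|v(\alpha)|^2$ gravitons. Consider
\[
M=2\xi^2v .
\]
By the result just obtained, $|M|\le1$ at a moment when $\xi^2=1/2$. We have to show that this inequality persists.

To do so, introduce two amplitudes $\chi$ and $W$ by
\[
\chi=-\frac{\xi^2}{z^2}Z_2,\qquad \chi+W=\frac{\xi^2}z(Z_1-iZ_2). \tag{16}
\]
In terms of them Eq.~(3) becomes
\[
\dot\chi=-iz\chi-(1+\gamma)\chi+W,\qquad \dot W=izW+(1+\gamma)\chi-W. \tag{17}
\]
Since $1+\gamma\ge0$, the derivatives of $|\chi|$ and $|W|$ do not exceed $|W|-(1+\gamma)|\chi|$ and $(1+\gamma)|\chi|-|W|$, respectively. Initially $|\chi|=1$ and $W=0$. Hence at all times
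\[
|\chi|+|W|\le1. \tag{18}
\]
(This is a version of the familiar majorization of a scattering solution by the zero-energy solution when the potential is nonnegative.)

From Eqs.~(11) and (16) we have $M=\chi+W+izW$ and $(\xi^2/z)Z_1=M-iz(\chi+W)$. Using Eq.~(12) and $d\ln\xi^2/d\alpha=\gamma-1$, we obtain two expressions for the same derivative:
\[
\begin{aligned}
\frac{d|M|^2}{d\alpha}&=2(1-\gamma)\left[\frac{\xi^2}z\re(M^*Z_1)-|M|^2\right]\\
&=-2(1-\gamma)z^2\re\left[W^*(\chi+W)\right].
\end{aligned} \tag{19}
\]
Suppose that $|M|>1$ at some moment when $\xi^2\le1/2$. There are two cases.

If $z\ge1$, we use the first line of Eq.~(19). We have $|v|>1$, so $|u|<2|v|$. By Eq.~(12) the bracket is at most $2\xi^4|v|(|u|/z-2|v|)$, which is negative.

If $z<1$, we use the second line. Were $\re[W^*(\chi+W)]$ negative, we would have $|\chi+W|\le|\chi|$. Then $|M|\le|\chi|+z|W|\le1$ by Eq.~(18), contrary to the assumption.

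In both cases the derivative (19) is not positive. Thus $|M|$ cannot grow while it exceeds one, and so it never exceeds one after $\xi^2$ has reached $1/2$. At late times $|M|^2=4x^4N$. This proves statement I.

\sect{5. Squeezing at a Power-Law Stage}

The argument above relies on the elementary solutions available for $q=1$. For the general case we need a monotonicity property of the form (10). From now on $q\ge1/2$, and a prime means $d/dy$. Let us write
\[
Q^{(q)}=\begin{pmatrix}C+A&B\\B&C-A\end{pmatrix},\qquad
C=\cosh2\rho,\quad A+iB=e^{2i\psi}\sinh2\rho. \tag{20}
\]
The eigenvalues are $e^{\pm2\rho}$, and the eigenvector of the larger one makes the angle $\psi$ with the $X_1$ axis. For $q=1$ one has $\sinh\rho=1/(2y)$ and $\tan2\psi=2y$. Conservation of the form means that
\[
C'=-2qA/y,\qquad A'=2B-2qC/y,\qquad B'=-2A. \tag{21}
\]

We will use Nicholson's formula [11], valid for real $\nu$ and $y>0$:
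\[
|H^{(1)}_\nu(y)|^2=\frac8{\pi^2}\int_0^\infty K_0(2y\sinh t)\cosh2\nu t\,dt, \tag{22}
\]
where $K_0(s)=\int_0^\infty e^{-s\cosh\tau}d\tau$ is the Macdonald function. It gives
\[
A=\frac{4y}\pi\int_0^\infty K_0(2y\sinh t)\sinh t\,\sinh2qt\,dt>0 . \tag{23}
\]
Now $B=2\int_y^\infty A\,dy$. Using $d(sK_1)/ds=-sK_0$, and then $K_1=-dK_0/ds$ and an integration by parts, we find
\[
\begin{aligned}
B&=\frac{4y}\pi\int_0^\infty K_1(2y\sinh t)\sinh2qt\,dt\\
&=\frac2\pi\int_0^\infty K_0(2y\sinh t)\,\frac d{dt}\left(\frac{\sinh2qt}{\cosh t}\right)dt .
\end{aligned} \tag{24}
\]
The last derivative is positive because $2q\ge1$. Hence $B$ is a superposition of decaying exponentials $e^{-ky}$ with positive weights, and the Cauchy--Schwarz inequality gives $BB''>B'^2$. It follows that $\tan2\psi=B/A=-2B/B'$ has a positive derivative.

In terms of $\rho$ and $\psi$, Eq.~(21) reads
\[
\rho'=-\frac qy\cos2\psi,\qquad \psi'=-1+\frac qy\sin2\psi\coth2\rho . \tag{25}
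\]
Collecting these facts, we have
\[
0<\psi<\pi/4,\qquad\psi'>0,\qquad\rho'<0,\qquad\tanh2\rho<q/y, \tag{26}
\]
where the last inequality follows from $\psi'>0$ and Eq.~(25). We will write $c(y)=\cos2\psi$ and $\delta(y)=e^{-4\rho}$. The function $c$ decreases and $\delta$ increases.

Finally, let $y\to0$. The leading terms of the Hankel functions in Eq.~(10) give
\[
e^{2\rho}\sim\frac{\Gamma^2(q+\frac12)}\pi\left(\frac2y\right)^{2q},\qquad
\psi\sim\begin{cases}y/(2q-1),&q>1/2,\\ y\ln(1/y),&q=1/2.\end{cases} \tag{27}
\]
By Eq.~(25), $\psi'$ then tends to $1/(2q-1)$, or to $+\infty$ if $q=1/2$, while $\delta'=4qc\,\delta/y$ tends to zero.

\sect{6. From a Power Law to an Arbitrary Expansion}

Here we use only one of the two limits on $w$. Suppose that $\gamma$ is locally bounded, that $\gamma\le1/q$, and that $\gamma=1/q$ at late times. Let $\zeta(\alpha)\propto e^{\alpha/q}$ be the function which coincides with $qz$ at late times. It is convenient to normalize the largest eigenvalue of the form (10) to one. For a vector $X$ with polar angle $\vartheta$,
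\[
F(y)[X]\equiv e^{-2\rho}Q^{(q)}(y)[X]=|X|^2f,\qquad f=1-(1-\delta)\sin^2(\vartheta-\psi). \tag{28}
\]
We will show that there is a function $y(\alpha)$, with $\zeta\le y\le qz$, such that
\[
Q_{out}(\alpha)\le e^{2\rho(\zeta)-2L}F(y),\qquad
L(\alpha)=\int_\alpha^\infty\left[c(\zeta)-c(y)\right]d\alpha'\ge0, \tag{29}
\]
in the sense of quadratic forms. The idea is to compare the actual wave with a wave in the power-law universe whose wave number is allowed to drift.

Let us define $y(\alpha)$ as the solution of
\[
q\dot y=y-\frac{qz-y}{\psi'(y)} \tag{30}
\]
which equals $\zeta$ at late times, and continue it to the past. For $\lambda=\ln(qz/y)$ we get
\[
\dot\lambda=\gamma-\frac1q+\frac{e^\lambda-1}{q\psi'(y)},\qquad
\frac d{d\alpha}\ln\frac y\zeta=-\frac{e^\lambda-1}{q\psi'(y)}. \tag{31}
\]
If $\lambda$ were ever negative, the first equation would keep it negative at all later times, whereas finally $\lambda=0$. So $y\le qz$. The second equation then shows that $y/\zeta$ decreases to its final value one, so $y\ge\zeta$. These two bounds guarantee that the solution exists for all $\alpha$. Note also that $y=\zeta$ at some moment only if $qz=\zeta$ from that moment on.

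Now take a nonzero real solution $X$ of Eq.~(3), and put
\[
S=\frac{2\,\sigma X\cdot FX}{F[X]},\qquad R=\frac{2\,JX\cdot FX}{F[X]},\qquad
D=\frac{\partial}{\partial y}\ln F(y)[X].
\]
Conservation of $Q^{(q)}$ in the power-law universe, together with Eq.~(25), gives the identity
\[
D=\frac qy(2c-S)-R. \tag{32}
\]
The matrix $J$ generates rotations which decrease $\vartheta$. Hence, by Eq.~(28),
\[
R=\frac{(1-\delta)\sin2(\vartheta-\psi)}f,\qquad
D=\psi'R+\frac{\delta'\sin^2(\vartheta-\psi)}f\ \ge\ \psi'R. \tag{33}
\]
We eliminate $S$ by Eq.~(32) and $\dot y$ by Eq.~(30), and obtain
\[
\begin{aligned}
\frac d{d\alpha}\ln F(y)[X]&=S+zR+\dot yD\\
&=2c(y)+\left(z-\frac yq\right)\left(R-\frac D{\psi'}\right)\le2c(y).
\end{aligned} \tag{34}
\]
Let us integrate this inequality from $\alpha$ to a late moment $\alpha_f$. At that moment the conserved quantity $Q_{out}[X]$ equals $e^{2\rho(\zeta_f)}F(\zeta_f)[X]$. Also, by Eq.~(25), $\rho(\zeta_f)=\rho(\zeta)-\int_\alpha^{\alpha_f}c(\zeta)\,d\alpha'$. The result is Eq.~(29).

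The dual form of Eq.~(29) has a direct physical meaning. The time-dependent squeeze parameter $r(\alpha)$ used in Ref.~[3] is the distance from $Q_{in}(\alpha)$ to the form $X_1^2+X_2^2$. If $w=w_1$ initially and $w\ge w_1$ afterwards, then {\em no mode is ever squeezed more than it would be, at the same value of $a$, had the initial inflation continued.} For $w_1=-1$ and initial Hubble parameter $H_1$, the null energy condition $w\ge-1$ alone gives
\[
\sinh r(\alpha)\le\frac{aH_1}{2n}. \tag{35}
\]

\sect{7. The Maximum for a General Equation of State}

Let us apply Eq.~(29) to $Q_{out}$, and its dual to $Q_{in}$, at $\alpha=0$. We label the corresponding quantities by 2 and 1. At this moment $\zeta_j=q_jx$, and we abbreviate $\bar\rho_j=\rho_j(q_jx)$. The largest eigenvalues of the two forms are at most $e^{2\bar\rho_j-2L_j}$. The triangle inequality gives
\[
r\le\bar\rho_1+\bar\rho_2-L_1-L_2, \tag{36}
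\]
which contains the first inequality of Eq.~(6).

One can also keep track of the angles. For a symmetric matrix with unit determinant $Q^{-1}=JQJ^T$, and $J\tilde FJ^T=\sigma F\sigma$. Therefore $Q_{in}^{-1}\le e^{2\bar\rho_1}\sigma F_1(y_1)\sigma$. The major axes of $\sigma F_1\sigma$ and $F_2$ have the directions $-\psi_1$ and $\psi_2$. The trace of a product of positive matrices is monotonic in each factor, so Eq.~(8) gives
\[
\begin{gathered}
2\cosh2r\le e^{2\bar\rho_1+2\bar\rho_2}\,T(y_1,y_2),\\
T=1+\delta_1\delta_2-(1-\delta_1)(1-\delta_2)\sin^2(\psi_1+\psi_2),
\end{gathered} \tag{37}
\]
where $\delta_j$ and $\psi_j$ are taken at $y_j$. In the two-stage model $y_j=q_jx$ and Eq.~(37) is an equality. Thus
\[
N_0=\sinh^2(\bar\rho_1+\bar\rho_2)-\sinh2\bar\rho_1\sinh2\bar\rho_2\sin^2\Psi
\ge\sinh^2(\bar\rho_1+\bar\rho_2)\cos^2\Psi . \tag{38}
\]
Eqs.~(36) and (38) prove statement II. Eq.~(38) also implies $r_0\ge\bar\rho_1+\bar\rho_2+\ln\cos\Psi$.

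We turn to statement III. By the last paragraph of Sec.~5, we can choose $z_0>0$ such that
\[
\psi_j\le\pi/8,\qquad\delta_j'\le\psi_j'/2\qquad\mbox{for } y\le q_jz_0,\quad j=1,2 .
\]
In this range $\delta_j\le\psi_j/2<1/5$. We divide the admissible histories into two classes.

First, let $z(0)\le z_0$. Then $q_jx\le y_j\le q_jz_0$. In this rectangle $\varphi=\psi_1+\psi_2\le\pi/4$, so $\sin2\varphi\ge4\varphi/\pi$, and
\[
\begin{aligned}
\frac{\partial T}{\partial y_1}
&=\delta_1'\left[\delta_2+(1-\delta_2)\sin^2\varphi\right]-(1-\delta_1)(1-\delta_2)\,\psi_1'\sin2\varphi\\
&\le\psi_1'\,\varphi\left(\frac14+\frac\pi8-\frac{64}{25\pi}\right)<0 .
\end{aligned} \tag{39}
\]
The same holds for $\partial T/\partial y_2$. Hence $T$ is largest at the corner $y_j=q_jx$, and Eq.~(37) gives $r\le r_0$. Equality requires $y_j=\zeta_j$ at $\alpha=0$ for both $j$. As noted after Eq.~(31), this happens only in the two-stage model.

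Second, let $z(0)>z_0$. We will see that such a history suffers a definite loss $L_2$. For $0\le\alpha\le2$ we have $z\ge z_1\equiv z_0e^{-2/q_1}$. Eqs.~(25) and (30) give
\[
\frac d{d\alpha}\psi_2(y_2)=\sin2\psi_2\coth2\rho_2-z . \tag{40}
\]
The first term vanishes as $y_2\to0$. Choose a positive $\psi_0<\min(z_1/2,\pi/4)$ such that this term is at most $z_1/2$ whenever $\psi_2\le\psi_0$. If $\psi_2(y_2)\le\psi_0$ at some moment in $[0,1]$, then $\psi_2$ goes on decreasing at a rate of at least $z_1/2$ and reaches zero before $\alpha=2$. This contradicts Eq.~(26). So $\psi_2(y_2)>\psi_0$ on $[0,1]$, and
\[
L_2\ge c_2(q_2xe^{1/q_2})-\cos2\psi_0 .
\]
By Eq.~(36) and the lower bound on $r_0$, we have $r<r_0$ provided that
\[
c_2(q_2xe^{1/q_2})+\ln\cos\Psi(x)>\cos2\psi_0 . \tag{41}
\]
The left-hand side decreases with $x$ and tends to one as $x\to0$. The right-hand side is a constant smaller than one, which depends only on $w_1$ and $w_2$. Any $x$ satisfying Eq.~(41) can therefore be taken as $x_0$. This proves statement III.

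\sect{8. Short Waves and Parametric Resonance}

For $x>1$, Eqs.~(26) and (36) give $r\le\artanh(1/x)$, which is the upper bound in Eq.~(7). To get the lower bound we will switch $w$ in step with the wave, as is done with the frequency of an oscillator in quantum optics [12].

By Eq.~(3), the variable $b=X_1+iX_2$ obeys $\dot b=b^*-izb$. Since $z\ge x>1$, we can put $\tanh2\theta=1/z$, $\dot\Theta=\sqrt{z^2-1}$ and $\beta=e^{i\Theta}(b\cosh\theta+ib^*\sinh\theta)$. Then, exactly,
\[
\frac{d\beta}{d\Theta}=-ig\,e^{2i\Theta}\beta^*,\qquad g=\frac{\gamma z}{2(z^2-1)^{3/2}} . \tag{42}
\]
The limits of $|\beta|^2$ in the past and in the future are $Q_{in}[X]$ and $Q_{out}[X]$. So $\sqrt N$ is the modulus of the coefficient of $\beta^*(-\infty)$ in $\beta(+\infty)$, to which only the odd iterations of Eq.~(42) contribute. By Eq.~(4), $\int|g|\,d\Theta=O(1/x)$ uniformly over admissible histories. Therefore
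\[
\sqrt N=\left|\int g\,e^{2i\Theta}d\Theta\right|+O(x^{-3}). \tag{43}
\]
At each of the two outer stages $g$ is monotonic, and an integration by parts shows that such a stage contributes $O(x^{-2})$. In particular, $N_0=O(x^{-4})$.

Now let the first stage end at $\alpha=-q_1$ and the last one begin at $\alpha=q_2$. At both moments $z=z_a\equiv ex$. We fill the interval between them with identical cycles. In each cycle $w=w_2$ until $z$ reaches $z_b$, and then $w=w_1$ until $z$ returns to $z_a$. We fix $z_b$ by
\[
(q_1+q_2)\int_{z_a}^{z_b}\sqrt{1-z^{-2}}\,dz=\pi .
\]
Then $\Theta$ advances by exactly $\pi$ per cycle, and by $\pi s$ in its first part, where $s=q_2/(q_1+q_2)$. A cycle lasts $\pi/z_a+O(x^{-2})$, so the interval holds $(q_1+q_2)z_a/\pi+O(1)$ complete cycles. In the remainder we take $w=-1/3$, for which $z$ is constant and $g=0$.

All cycles give the same contribution to the integral (43). Its modulus is $(q_1^{-1}+q_2^{-1})\sin(\pi s)/(2z_a^2)+O(x^{-3})$. Adding the contributions, we find
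\[
\sqrt N=\frac{\sin\pi s}{\pi s(1-s)}\,\frac1{2ex}+O(x^{-2}). \tag{44}
\]
The first factor is at least one, and statement IV follows. Thus resonance beats the sudden transition for short waves but never for long ones. We have not determined the exact value of $x$ at which it takes over, nor the best constant in Eq.~(7).

\sect{9. Upper Limits on the Spectrum of Relic Gravitons}

Let the waves start in the de Sitter vacuum with Hubble parameter $H_1$. Suppose that the universe is known to be radiation-dominated after some moment $\alpha_f$, at which $H=H_f$ and $z=z_f$. The two polarizations carry the energy density $n^4N/(\pi^2a^4)$ per logarithmic frequency interval. Its ratio to the energy density of radiation is
\[
\Omega=\frac{8}{3\pi}\,l_{pl}^2H_f^2z_f^4N . \tag{45}
\]
If $-1\le w\le1/3$ before $\alpha_f$, then $x^2=z_f^2H_f/H_1$. Statement I gives, for every mode with $x\le1/\sqrt2$, and in particular for every mode with $N>1$,
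\[
\Omega\le\Omega_*\equiv\frac2{3\pi}\,l_{pl}^2H_1^2 . \tag{46}
\]
The well-known flat spectrum is thus an exact ceiling, with no undetermined factor.

Stiffer matter raises the ceiling. If $-1\le w\le1$, we apply Eqs.~(6) and (27) to the history continued after $\alpha_f$ with $w=1$. In this case $x^3=z_f^3H_f^2/H_1^2$ and $N\le(1+o(1))/(\pi x^3)$ for small $x$. Passing to the vacuum of the radiation stage changes $r$ by at most $\artanh(1/z_f)$, according to Eq.~(26). If we know only that $w\ge-1$, Eq.~(35) gives $r\le\arsinh[H_1/(2z_fH_f)]+\arsinh[1/(2z_f)]$. For $z_f\gg1$ and $z_f^3H_f^2\ll H_1^2$ the two limits are, to leading order,
\[
\Omega\le\frac4\pi\,z_f\,\Omega_*\quad(-1\le w\le1),\qquad\quad
\Omega\le z_f^2\,\Omega_*\quad(w\ge-1). \tag{47}
\]
The first is attained by the known model with a single stiff stage [5]. The second is approached if inflation lasts almost until $\alpha_f$ and $H$ then drops abruptly.

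As an illustration, take the initial moment to be the one at which the scales seen in the microwave background left the Hubble radius, and assume that much shorter waves were then in the vacuum. The observations [13] give $l_{pl}H_1\lesssim4\cdot10^{-6}$. Let $\alpha_f$ be the onset of nucleosynthesis, so that $z_f=1$ corresponds to the present frequency $1.8\cdot10^{-11}$~Hz [4]. The present density parameter $\Omega_gh^2$ of the waves is approximately $4\cdot10^{-5}\,\Omega$, where $h$ is now the Hubble constant in units of 100 km/s/Mpc. At $10^{-8}$~Hz the three limits (46), (47) become about $1.4\cdot10^{-16}$, $10^{-13}$ and $4\cdot10^{-11}$.

The signal reported by pulsar timing [14] is of order $10^{-9}$ at this frequency. Under the assumptions just stated, it cannot be the result of amplification of the vacuum by any expansion obeying the null energy condition, however that expansion is tuned before nucleosynthesis.

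\sect{References}
\begin{enumerate}
\item L.P. Grishchuk. Sov. Phys. JETP \underline{40}, 409 (1975).\\
A.A. Starobinsky. JETP Lett. \underline{30}, 682 (1979).\\
L.F. Abbott and D.D. Harari. Nucl. Phys. \underline{B264}, 487 (1986).\\
B. Allen. Phys. Rev. \underline{D37}, 2078 (1988).
\item L.P. Grishchuk and Yu.V. Sidorov. Phys. Rev. \underline{D42}, 3413 (1990).
\item L.P. Grishchuk. Quantum Effects in Cosmology. Class. Quantum Grav. \underline{10}, 2449 (1993), Secs.~4, 5 and 7.
\item L.A. Boyle and A. Buonanno. Phys. Rev. \underline{D78}, 043531 (2008); arXiv:0708.2279.
\item V. Sahni. Phys. Rev. \underline{D42}, 453 (1990).\\
M. Giovannini. Phys. Rev. \underline{D58}, 083504 (1998).\\
D.G. Figueroa and E.H. Tanin. JCAP \underline{08}, 011 (2019).\\
A.K. Soman, S.S. Mishra, M. Shafi and S. Basak. arXiv:2407.07956.\\
G. Barenboim and A.-K. Burns. arXiv:2609.20280.
\item A. Hoory, J. Martin, A. Paul and L. Sriramkumar. arXiv:2605.18286.\\
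K. Mudrunka and K. Nakayama. arXiv:2601.00378.\\
Y. Wang, Q.-f. Wu and X.-J. Xu. arXiv:2604.17478.
\item G. Ye and A. Silvestri. arXiv:2307.05455.
\item M. Visser. Phys. Rev. \underline{A59}, 427 (1999).\\
P. Boonserm and M. Visser. Annals Phys. \underline{323}, 2779 (2008); arXiv:0801.0610.
\item Yu.A. Ageeva and M.A. Stepanov. arXiv:2612.00124.
\item R. Brustein, M. Gasperini and G. Veneziano. Phys. Lett. \underline{B431}, 277 (1998).
\item G.N. Watson. A Treatise on the Theory of Bessel Functions. Cambridge University Press, 1944, Sec.~13.73.
\item J. Janszky and P. Adam. Phys. Rev. \underline{A46}, 6091 (1992).
\item P.A.R. Ade et al. (BICEP/Keck). Phys. Rev. Lett. \underline{127}, 151301 (2021).
\item G. Agazie et al. (NANOGrav). Astrophys. J. Lett. \underline{951}, L8 (2023).
\end{enumerate}

\end{document}
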